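# On a short proof of the Saumard–Wellner covariance inequalities in dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $L_1$–$L_\infty$ and $L_p$–$L_q$ covariance inequalities of Saumard and Wellner, with the same constants and weaker hypotheses. One integration by parts, used twice, replaces both Hoeffding's kernel and Hardy's inequality. The optimality of the isoperimetric constant and their $L_p$-Poincaré inequalities then take a few lines each. The same argument removes the factor 2 from their mean-centered Poincaré inequality when $p\ge2$.

## 1. The isoperimetric constant and tail averages

Let $\mu$ be a probability measure on $\mathbb R$ with density $f$ and distribution function $F$. Write $(a,b)=\{0<F<1\}$ and fix $m$ with $F(m)=1/2$. The isoperimetric constant $Is(\mu)$ is the largest $c\geq 0$ such that every Borel set $A$ satisfies
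$$
c\min\{\mu(A),1-\mu(A)\}\le \mu^+(A):=\liminf_{\varepsilon\downarrow0}\frac{\mu(A^\varepsilon)-\mu(A)}{\varepsilon},
$$
where $A^\varepsilon$ is the open $\varepsilon$-neighborhood of $A$. The choice $A=(-\infty,x]$ gives
$$
Is(\mu)\min\{F(x),1-F(x)\}\le f(x)\qquad\text{for almost every }x. \tag{1.1}
$$
Our upper bounds use nothing else about $Is(\mu)$. Whenever $Is(\mu)^{-1}$ appears, we assume $Is(\mu)>0$.

Expectations, norms and covariances refer to $\mu$, and $h_0=h-\mathbb E[h]$. "Absolutely continuous" means absolutely continuous on compact subintervals of $(a,b)$. For $h\in L_1$, define the tail average
$$
Th(x)=\begin{cases}\dfrac1{F(x)}\displaystyle\int_a^x h\,d\mu, & a<x\le m,\\[2ex] \dfrac1{1-F(x)}\displaystyle\int_x^b h\,d\mu, & m<x<b.\end{cases}
$$
This is the operator $T_m$ as it appears in Theorem 3.2 of Saumard and Wellner (2019), cited below as [SW].

The main result of [SW] is their Theorem 3.1, together with its endpoint form, Theorem 2.1. It bounds $\operatorname{Cov}(g,h)$ first by $\|g'\|_p\|Th_0\|_q$ and then by $\|g'\|_p\|h_0\|_q$, with explicit constants. Their first bound rests on the kernel representation of the covariance due to Hoeffding and to Menz and Otto (2013), and on two further kernel identities. Their second bound requires a two-sided Hardy inequality for $T$, proved by a long weighted Hölder computation.

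Later work offers shortcuts for both steps. The kernel identities combine into the Stein-type formula
$$
\operatorname{Cov}(g,h)=\int g'(x)\Big(\int_x^b h_0\,d\mu\Big)dx,
$$
see Saumard (2019, Section 2). Ernst, Reinert and Swan (2020, Section 2) obtain such formulas directly from the product rule, under boundary and integrability conditions. Klaassen and Wellner (2021, Section 2) deduce the two-sided Hardy inequality by conditioning from a one-sided one, which a quantile transformation identifies with the classical inequality. The shortest route we can assemble from these works thus still has two separate ingredients, a covariance formula and Hardy's inequality.

One ingredient is enough. If we require $g(m)=0$ instead of $\mathbb E[h]=0$, the integration by parts also applies to $h=1$. Since $T1=1$, that case gives the second bound with no estimate on the norm of $T$.

The devices involved are classical. Substituting a power into an $L_1$ inequality is the argument of Cheeger (1970), see also Bobkov and Houdré (1997). Bobkov and Ledoux (1997) combine it with integration by parts from the origin for the exponential measure. Inequality (3.3) below, which is of dual Hardy type, is also a case of the Orlicz bound in [SW, Proposition 3.1], where it has a separate proof and is not used for Theorem 3.1. Our contribution is to derive the whole theorem from one elementary lemma, with no boundary assumptions.

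Section 2 proves that lemma, the $L_1$–$L_\infty$ inequality and its optimality. Section 3 proves the main theorem and the Poincaré inequalities. The complete proof of the main theorem consists of (1.1), Lemma 2.1 and the proof of Theorem 3.1. Section 4 is a complement on a question left open in [SW].

## 2. The $L_1$–$L_\infty$ covariance inequality

**Theorem 2.1** ([SW, Theorem 2.1]). *Let $g\in L_\infty$ be absolutely continuous and let $h\in L_1$. Then*
$$
|\operatorname{Cov}(g,h)|\le Is(\mu)^{-1}\|g'\|_1\|Th_0\|_\infty. \tag{2.1}
$$

Since $Th_0=Th-\mathbb E[h]$, the last factor is at most the maximum of the two suprema displayed in [SW]. Here and in Theorem 3.1, we drop their assumptions that $f$ is positive and that $h$ is absolutely continuous. The proof uses the following lemma.

**Lemma 2.1.** *Let $g$ be absolutely continuous with $g(m)=0$, and suppose that $h$ and $gh$ belong to $L_1$. Then*
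$$
Is(\mu)\,\big|\mathbb E[gh]\big|\le \mathbb E\,|g'\,Th|.
$$

*Proof.* Put $H(x)=\int_x^b h\,d\mu$. For $m<x<b$, integration by parts gives
$$
\int_m^x gh\,d\mu=\int_m^x g'(t)H(t)\,dt-g(x)H(x).
$$
Given $y\in(m,b)$, choose $x\in[y,b)$ with $|g(x)|\le1+\inf_{[y,b)}|g|$. For this choice,
$$
|g(x)H(x)|\le\int_y^b(1+|g|)\,|h|\,d\mu\longrightarrow0\qquad\text{as }y\uparrow b.
$$
On $(m,b)$ we have $H=(1-F)\,Th$, so (1.1) gives $Is(\mu)|H|\le f\,|Th|$ almost everywhere. Letting $y\uparrow b$, we obtain
$$
Is(\mu)\Big|\int_m^b gh\,d\mu\Big|\le\int_m^b|g'\,Th|\,d\mu.
$$
By reflection, the same bound holds on $(a,m)$. Add the two. ∎

*Proof of Theorem 2.1.* Apply the lemma to the pair $(g-g(m),\,h_0)$, whose product has mean $\operatorname{Cov}(g,h)$. ∎

The constant in (2.1) is optimal for every $\mu$, and testing with $g=h$ already shows it.

**Proposition 2.1** ([SW, Proposition 2.1]). *Suppose that (2.1) holds for all bounded Lipschitz $g,h$ with some $r\in(0,\infty)$ in place of $Is(\mu)^{-1}$. Then $Is(\mu)\ge1/r$.*

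*Proof.* Let $A$ be a nonempty Borel set with $\mu^+(A)<\infty$. Put $\theta=\mu(A)$ and $g_\varepsilon=(1-\operatorname{dist}(\cdot,A)/\varepsilon)_+$. Then $\mathbf 1_A\le g_\varepsilon\le\mathbf 1_{A^\varepsilon}$, and $|g_\varepsilon'|\le\varepsilon^{-1}\mathbf 1_{A^\varepsilon\setminus A}$ almost everywhere. Since $0\le Tg_\varepsilon\le1$, the hypothesis gives
$$
\operatorname{Var}(g_\varepsilon)\le r\,\frac{\mu(A^\varepsilon)-\mu(A)}{\varepsilon}\,\max\{\mathbb E[g_\varepsilon],1-\mathbb E[g_\varepsilon]\}.
$$
Let $\varepsilon\downarrow0$ along a sequence realizing $\mu^+(A)$. Then $\mu(A^\varepsilon)\to\theta$, so
$$
\theta(1-\theta)\le r\,\mu^+(A)\max\{\theta,1-\theta\}.
$$
This says that $\min\{\theta,1-\theta\}\le r\mu^+(A)$. ∎

**Remark 2.1.** The proof of Theorem 2.1 works with any $c>0$ satisfying (1.1) in place of $Is(\mu)$. Proposition 2.1 then gives $Is(\mu)\ge c$. For measures with a density, we thus recover the formula of Bobkov and Houdré (1997, Theorem 1.3),
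$$
Is(\mu)=\operatorname*{ess\,inf}_{a<x<b}\frac{f(x)}{\min\{F(x),1-F(x)\}}.
$$

## 3. The $L_p$–$L_q$ covariance and $L_p$-Poincaré inequalities

We now state the main theorem. From here on, $1\le p<\infty$ and $p^{-1}+q^{-1}=1$. When $p=1$, we read $|t|^{p-1}$ as $1$.

**Theorem 3.1** ([SW, Theorem 3.1]). *Let $g\in L_p$ be absolutely continuous and let $h\in L_q$. Then*
$$
|\operatorname{Cov}(g,h)|\le Is(\mu)^{-1}\|g'\|_p\|Th_0\|_q \tag{3.1}
$$
*and*
$$
|\operatorname{Cov}(g,h)|\le p\,Is(\mu)^{-1}\|g'\|_p\|h_0\|_q. \tag{3.2}
$$

The case $p=2$, $h=g$ of (3.2) gives the following.

**Corollary 3.1** (Cheeger's inequality). *Every absolutely continuous $g\in L_2$ satisfies $\operatorname{Var}(g)\le4\,Is(\mu)^{-2}\|g'\|_2^2$.*

*Proof of Theorem 3.1.* Put $G=g-g(m)$, so that $\operatorname{Cov}(g,h)=\mathbb E[Gh_0]$. Lemma 2.1 for the pair $(G,h_0)$, followed by Hölder's inequality, gives (3.1).

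The function $|G|^p$ is integrable, absolutely continuous and zero at $m$. Lemma 2.1 for the pair $(|G|^p,1)$ gives
$$
Is(\mu)\|G\|_p^p\le p\,\mathbb E\big[|g'|\,|G|^{p-1}\big]\le p\,\|g'\|_p\|G\|_p^{p-1}.
$$
As $\|G\|_p$ is finite, it follows that
$$
\|g-g(m)\|_p\le p\,Is(\mu)^{-1}\|g'\|_p. \tag{3.3}
$$
Since $|\mathbb E[Gh_0]|\le\|G\|_p\|h_0\|_q$, this proves (3.2). ∎

Because $h$ need not be continuous, sign functions can be inserted in (3.2) directly. This removes the approximation arguments from the proof of the Poincaré inequalities. As in [SW], we set $\operatorname{sign}(0)=1$.

**Theorem 3.2** ([SW, Theorem 3.3]). *Let $u\in L_p$ be absolutely continuous. Then*
$$
\|u-\mathbb E[u]\|_p\le2p\,Is(\mu)^{-1}\|u'\|_p, \tag{3.4}
$$
*and $2p$ can be replaced by $p$ if $\mathbb E[\operatorname{sign}(u_0)|u_0|^{p-1}]=0$. If $p$ is an odd integer and $\mathbb E[u^p]=0$, then*
$$
\|u\|_p\le2p\,Is(\mu)^{-1}\|u'\|_p, \tag{3.5}
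$$
*and $2p$ can be replaced by $p$ if also $\mathbb E[\operatorname{sign}(u^p)]=0$.*

*Proof.* Inequality (3.4) follows from (3.3) and $\|u_0\|_p\le2\|u-u(m)\|_p$. For its refinement, use (3.2) with $g=u$ and $h=\operatorname{sign}(u_0)|u_0|^{p-1}$. Here $h=h_0$, the covariance is $\|u_0\|_p^p$, and $\|h\|_q=\|u_0\|_p^{p-1}$.

For the last two claims, use (3.2) with exponents $(1,\infty)$, $g=u^p$ and $h=\operatorname{sign}(u^p)$. With Hölder's inequality, this gives
$$
Is(\mu)\|u\|_p^p\le p\,\|u^{p-1}u'\|_1\|h_0\|_\infty\le p\,\big(1+|\mathbb E[h]|\big)\|u'\|_p\|u\|_p^{p-1}.
$$
Both claims follow, since $|\mathbb E[h]|\le1$. ∎

## 4. The factor 2 in the Poincaré inequalities

Saumard and Wellner ask whether the factors 2 in (3.4) and (3.5) are needed. Lemma 2.1 settles this for (3.5), and for (3.4) when $p=1$ or $p\ge2$. We do not determine the best constant in (3.4) for $1<p<2$.

**Proposition 4.1.** *For $p\ge2$, inequality (3.4) holds with $p$ in place of $2p$. For every odd integer $p$, inequality (3.5) holds with $2^{1/p}p$ in place of $2p$. Both constants are optimal for the Laplace distribution. In particular, the factor 2 is needed when $p=1$.*

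*Proof.* Let $p\ge2$, so that $1<q\le2$, and write $s^{\langle r\rangle}=\operatorname{sign}(s)|s|^r$. We use a standard estimate, familiar from proofs of the inequality of von Bahr and Esseen (1965):
$$
|s-\beta|^q-|s|^q+q\beta s^{\langle q-1\rangle}
=q\int_0^\beta\big(s^{\langle q-1\rangle}-(s-t)^{\langle q-1\rangle}\big)dt\le2^{2-q}|\beta|^q. \tag{4.1}
$$
It holds for all real $s,\beta$ because $|x^{\langle r\rangle}-y^{\langle r\rangle}|\le2^{1-r}|x-y|^r$ for $0<r\le1$. This in turn follows from subadditivity of $t^r$ when $x,y$ have the same sign, and from concavity otherwise.

We may assume $\mathbb E[u]=0$. Put $c=u(m)$, $\beta=c^{\langle p-1\rangle}$ and
$$
g=|u|^p-|c|^p-p\beta(u-c),\qquad D=\mathbb E[g]=\|u\|_p^p+(p-1)|c|^p.
$$
Lemma 2.1 for the pair $(g,1)$ and Hölder's inequality give
$$
Is(\mu)\,D\le p\,\|u'\|_p\,\|u^{\langle p-1\rangle}-\beta\|_q.
$$
Now integrate (4.1) with $s=u^{\langle p-1\rangle}$. Since $s^{\langle q-1\rangle}=u$ has mean zero and $2^{2-q}\le3-q\le p-1$,
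$$
\|u^{\langle p-1\rangle}-\beta\|_q^q\le\|u\|_p^p+2^{2-q}|c|^p\le D.
$$
Hence $\|u\|_p\le D^{1/p}\le p\,Is(\mu)^{-1}\|u'\|_p$, which is the first claim.

Next let $p$ be odd and $\mathbb E[u^p]=0$. Replacing $u$ by $-u$ if necessary, assume $u(m)\le0$. Then $u_+(m)=0$ and $\|u\|_p^p=2\|u_+\|_p^p$. Inequality (3.3) for $u_+$ gives the second claim.

For optimality, take $f(x)=e^{-|x|}/2$, so that $Is(\mu)=1$ by Remark 2.1. Put $v(x)=(1-\alpha^2p^2)^{1/p}e^{\alpha x}$ and let $\alpha\uparrow1/p$. Since $\int e^{tx}d\mu(x)=(1-t^2)^{-1}$ for $|t|<1$, we have
$$
\|v\|_p=1,\qquad\|v'\|_p\to1/p,\qquad\mathbb E[v^j]\to0\quad(0<j<p).
$$
For $p\geq 2$, this gives $\|v-\mathbb E[v]\|_p/\|v'\|_p\to p$.

For odd $p$, the binomial formula shows that the strictly decreasing function $t\mapsto\mathbb E[(v-t)^p]$ converges pointwise to $1-t^p$. Its zero $t_\alpha$ therefore tends to $1$. As $v\ge0$ and $v\to0$ pointwise, bounded convergence gives
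$$
\|v-t_\alpha\|_p^p=2\,\mathbb E[(t_\alpha-v)_+^p]\to2.
$$
Thus $\|v-t_\alpha\|_p/\|v'\|_p\to2^{1/p}p$. ∎

## References

Bobkov, S. G. and Houdré, C. (1997). Isoperimetric constants for product probability measures. *Ann. Probab.* **25**, 184–205.

Bobkov, S. G. and Ledoux, M. (1997). Poincaré's inequalities and Talagrand's concentration phenomenon for the exponential distribution. *Probab. Theory Related Fields* **107**, 383–400.

Cheeger, J. (1970). A lower bound for the smallest eigenvalue of the Laplacian. In *Problems in Analysis*, 195–199. Princeton University Press.

Ernst, M., Reinert, G. and Swan, Y. (2020). First-order covariance inequalities via Stein's method. *Bernoulli* **26**. arXiv:1906.08372.

Klaassen, C. A. J. and Wellner, J. A. (2021). Hardy's inequality and its descendants: a probability approach. *Electron. J. Probab.* **26**, 1–34. arXiv:2006.11818.

Menz, G. and Otto, F. (2013). Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential. *Ann. Probab.* **41**, 2182–2224.

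Saumard, A. (2019). Weighted Poincaré inequalities, concentration inequalities and tail bounds related to Stein kernels in dimension one. *Bernoulli* **25**, 3978–4006. arXiv:1804.03926.

[SW] Saumard, A. and Wellner, J. A. (2019). On the isoperimetric constant, covariance inequalities and $L_p$-Poincaré inequalities in dimension one. *Bernoulli* **25**, 1794–1815. arXiv:1711.00668.

von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36**, 299–303.
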